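\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Names}{\mathbb{A}}
\newcommand{\FN}{\mathsf{FN}}
\newcommand{\dep}{\mathsf{depth}}
\newcommand{\wid}{\mathsf{width}}
\newcommand{\chn}{\mathsf{chain}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\lit}{\mathsf{lit}}
\newcommand{\flt}{\mathsf{flat}}
\newcommand{\br}[1]{{\mid}#1}
\newcommand{\NKA}{\mathsf{NKA}}
\newcommand{\NKAloc}{\mathsf{NKA}_{\mathsf{loc}}}
\newcommand{\ExpSpace}{\textnormal{\textsc{ExpSpace}}}
\newcommand{\PSpace}{\textnormal{\textsc{PSpace}}}
\newcommand{\NL}{\textnormal{NL}}

\title{A Kleene Theorem for Nominal Kleene Algebra}
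\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nominal Kleene algebra (NKA) extends regular expressions with a statically
scoped binder for fresh names. Its expressions translate into orbit-finite
automata but not conversely, and its equational theory is known to lie between
\PSpace{} and \ExpSpace. Kozen, Mamouras, Petri\c{s}an and Silva asked which
automata correspond to expressions, and what the exact complexity is. We answer
both questions. An orbit-finite automaton is equivalent to an expression iff its
language has finitely many free names and bounded binding depth. This condition
is decidable, in fact \NL-complete for finite automata over bar strings, and an
expression of least depth can be computed. The equational theory is
\ExpSpace-complete. We then use the construction behind the Kleene theorem to
axiomatize local freshness, under which a name may be reused after its last
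occurrence: two inequations added to NKA prove all valid equations between
closed expressions.
\end{abstract}

\section{Introduction}

Programs that create references, channels or nonces produce traces over an
infinite alphabet of \emph{names}. Register automata~\cite{KF94} and automata
over nominal sets~\cite{BKL14} give operational descriptions of such trace
languages. An algebraic description is provided by \emph{nominal Kleene algebra
(NKA)}, introduced by Gabbay and Ciancia~\cite{GC11}. It extends Kleene
algebra~\cite{Kozen94} by an operation $\nu a.e$ that allocates a fresh
name~$a$ for use within~$e$. Kozen, Mamouras and Silva~\cite{KMS17} identified
a language model for which the axioms of NKA are complete.

Kozen, Mamouras, Petri\c{s}an and Silva~\cite{KMPS15} developed the associated
automata theory and left two basic questions open. First, they translated
expressions into orbit-finite automata and observed that the converse
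translation fails, because an automaton can accept strings that need ever more
deeply nested binders. They asked for a characterization of the automata that
are equivalent to expressions, with bounded binding depth as the expected
criterion. Second, they decided the equational theory in exponential space and
asked for its exact complexity, the known lower bound being the
\PSpace-hardness of ordinary Kleene algebra.

The first question is complicated by the laws of scope extrusion. A string does
not come with a fixed nesting of its binders, and the order in which an
automaton allocates names need not resemble any economical nesting. The same
difficulty arises if one tries to axiomatize \emph{local
freshness}~\cite{SKMW17}, where a new name must differ only from those that are
still in use. Reusing a name amounts to merging two binders, which is possible
only when their scopes are suitably placed.

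We obtain the following results.
\begin{itemize}
\item We prove a Kleene theorem for NKA: a language is defined by an expression
  with at most~$d$ nested binders iff it is accepted by an orbit-finite
  automaton, has finitely many free names, and each of its strings individually
  has depth at most~$d$ (Theorem~\ref{thm:kleene}).
\item We characterize the definable automata by the acyclicity of a graph of
  polynomial size. Definability is thus decidable, and the least possible
  nesting depth is computable (Theorem~\ref{thm:decide}).
\item We show that adding $\nu a.(ef)\le(\nu a.e)(\nu a.f)$ and
  $\nu a.(e^*)\le(\nu a.e)^*$ to NKA yields a sound and complete axiomatization
  of local freshness for closed expressions (Theorem~\ref{thm:local}).
\item We show that the equational theory is \ExpSpace-complete, with or without
  the two additional axioms (Theorem~\ref{thm:complexity}).
\end{itemize}

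\paragraph*{Related work.}
Previous Kleene theorems change either the expressions or the strings.
Schr\"oder, Kozen, Milius and Wi{\ss}mann~\cite{SKMW17} use binders without a
closing delimiter, and obtain expressions that match \emph{regular
nondeterministic nominal automata (RNNA)}. Brunet and Silva~\cite{BS19} and
Prucker, Milius and Schr\"oder~\cite{PMS26} allow scopes to interleave. Kurz,
Suzuki and Tuosto~\cite{KST12} keep nested scopes but omit scope extrusion, so
that the nesting is part of the input. Our Lemma~\ref{lem:brackets} is a
layered construction of the kind used in their setting, and
Lemma~\ref{lem:saturation} is a variant of name dropping~\cite{SKMW17} and of
the normalization of session automata~\cite{BHLM14}. Our depth estimates adapt
the familiar relation between tree-depth and long paths~\cite{NO12}.

Schulze, Schr\"oder and Cengiz~\cite{SSC26} axiomatize local freshness for
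finite sets of traces of equal length, using prefixing and choice. Their
signature has neither sequential composition nor iteration, and their axiom
does not carry over to NKA (Remark~\ref{rem:unsound}). Our lower bound is a
reduction from a problem on parameterized regular expressions that was shown to
be \ExpSpace-complete by Barcel\'o, Libkin and Reutter~\cite{BLR13}.

\section{Preliminaries}

We assume familiarity with finite automata and Kleene algebra, and fix notation
for names and binding.

\paragraph*{Nominal sets.}
Let $\Names$ be a countably infinite set of names. A \emph{nominal
set}~\cite{Pitts13} is a set with an action of the finite permutations
of~$\Names$ in which every element~$q$ has a finite \emph{support}, that is, a
finite set of names whose pointwise stabilizer fixes~$q$. We write
$\mathsf{supp}(q)$ for the least one, and $(a\ b)$ for a transposition. A subset
is \emph{equivariant} if it is closed under the action. In an
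\emph{orbit-finite} nominal set, the least supports have bounded size, and each
finite set of names supports only finitely many elements.

\paragraph*{Patterns.}
Fix an infinite set of \emph{variables} $x,y,\dots$, disjoint from~$\Names$. A
\emph{pattern} is a word of names and variables, taken up to bijective renaming
of the variables. The names in a pattern~$u$ form the set $\FN(u)$ of its
\emph{free names}, and $u$ is \emph{closed} if $\FN(u)=\emptyset$. The product
$uv$ is concatenation after renaming the variables apart. The pattern $\nu a.u$
arises by replacing all occurrences of~$a$ in~$u$ with one new variable.
Patterns are the prenex normal forms of the \emph{$\nu$-strings}
of~\cite{KMPS15,KMS17}. A \emph{language} is a set~$L$ of patterns, and
$\FN(L)=\bigcup_{u\in L}\FN(u)$.

\paragraph*{Nominal Kleene algebra.}
\emph{Expressions} are given by
\[
  e,f ::= 0\mid 1\mid a\mid e+f\mid ef\mid e^*\mid\nu a.e\qquad(a\in\Names).
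\]
The language $L(e)$ is defined by the usual clauses together with
$L(\nu a.e)=\{\nu a.u\mid u\in L(e)\}$. The \emph{depth} of~$e$ is the maximal
number of nested binders in~$e$, and $e$ is \emph{closed} if no name is free
in it. The system $\NKA$ consists of the axioms and rules of Kleene algebra, the
equations
\[
  \nu a.(e+f)=\nu a.e+\nu a.f,\qquad \nu a.\nu b.e=\nu b.\nu a.e,
\]
and, for $a$ not free in~$e$, the equations
\[
  \nu a.e=e,\qquad \nu b.e=\nu a.((a\ b)\cdot e),\qquad
  (\nu a.f)e=\nu a.(fe),\qquad e(\nu a.f)=\nu a.(ef).
\]
We write $e\le f$ for $e+f=f$. All operations are provably monotone. We use the
following completeness theorem.

\begin{theorem}[\cite{KMS17}]\label{thm:kms}
For all expressions $e,f$, we have $\NKA\vdash e=f$ iff $L(e)=L(f)$.
\end{theorem}

\section{Automata with Name Allocation}

Automata read strings over $\Delta=\Names\cup\{\nu a\mid a\in\Names\}$, in which
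the scope of a letter $\nu a$ extends to the end. A string~$w$ denotes the
pattern $[w]$ given by
\[
  [\epsilon]=\epsilon,\qquad [a\,w]=a\,[w],\qquad [\nu a\;w]=\nu a.[w].
\]

\begin{defn}
A \emph{$\nu$-NFA} is a nondeterministic finite automaton over a finite subset
of~$\Delta$. Its \emph{degree} is the number of letters $\nu a$ in its alphabet.
An \emph{orbit-finite $\nu$-automaton} has an orbit-finite set~$Q$ of states,
finitely many initial states, an equivariant set of final states, and an
equivariant transition relation in $Q\times\Delta\times Q$. For an automaton~$A$
of either kind, $L(A)=\{[w]\mid A\text{ accepts }w\}$. A language is
\emph{regular} if it has the form $L(A)$ for a $\nu$-NFA~$A$.
\end{defn}

\noindent
A \emph{bar NFA}~\cite{SKMW17} uses the letters $a$ and $\br a$, where $\br a$
stands for the two letters $\nu a\;a$. Every $\nu$-NFA can be converted into a
bar NFA by postponing each allocation to the first use of the name, and
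recording the pending allocations in the state. Bar NFAs and RNNA accept the
same languages~\cite{SKMW17}. General orbit-finite automata add only the ability
to read infinitely many free names:

\begin{lemma}\label{lem:finite}
A language $L$ is regular iff it is accepted by an orbit-finite $\nu$-automaton
and $\FN(L)$ is finite.
\end{lemma}

\noindent
An automaton typically accepts only some of the strings that denote a given
pattern. Over any finite alphabet, the others can be added.

\begin{lemma}[Saturation]\label{lem:saturation}
Let $A$ be a $\nu$-NFA with $n$ states, and let $\Delta'\subseteq\Delta$ be
finite. Let $k$ be the degree of~$A$ plus the number of letters $\nu a$
in~$\Delta'$. One can construct an NFA with $n\cdot 2^{O(k\log k)}$ states that
accepts $\{w\in\Delta'^*\mid [w]\in L(A)\}$.
\end{lemma}

\section{Bounded Depth and the Kleene Theorem}

We first describe the binding depth of a pattern without reference to syntax.
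The \emph{span} of a variable in a pattern is the interval of positions from its
first to its last occurrence.

\begin{defn}
Let $X$ be a set of variables of a pattern~$u$, and let $J$ be an interval of
positions. A \emph{scoping} of $X$ in~$J$ assigns to each $x\in X$ an interval
$S(x)\subseteq J$ containing the span of~$x$, in such a way that any two of
these \emph{scopes} are disjoint or comparable under inclusion. Its
\emph{height} is the maximal number of variables whose scopes contain a common
position. We write $\dep(u)$ for the least height of a scoping of all variables
of~$u$, and put $\dep(L)=\sup_{u\in L}\dep(u)$.
\end{defn}

\noindent
Scopings can be \emph{restricted}: if the spans of $Y\subseteq X$ lie in an
interval~$J'$, then $y\mapsto S(y)\cap J'$ is a scoping of $Y$ in~$J'$ of no
greater height. By induction on~$e$, the depth of $L(e)$ is at most the depth
of~$e$.

\begin{example}
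The string $\br a\,\br b\,a\,\br a\,b\,\br b\,a\,b$ uses two names and denotes
the pattern $x_1x_2x_1x_3x_2x_4x_3x_4$. This pattern has depth~$3$. It is
defined by
\[
  \nu b.\nu c.\bigl((\nu a.aba)\,cb\,(\nu a.aca)\bigr),
\]
which allocates $x_2$ and $x_3$ before $x_1$, although $x_1$ is used first.
\end{example}

\begin{theorem}[Kleene theorem]\label{thm:kleene}
For a language $L$ and $d\ge0$, the following are equivalent.
\begin{enumerate}
\item $L=L(e)$ for an expression $e$ of depth at most~$d$.
\item $L$ is regular and $\dep(L)\le d$.
\item $L$ is accepted by an orbit-finite $\nu$-automaton, $\FN(L)$ is finite,
  and $\dep(L)\le d$.
\end{enumerate}
Moreover, from any $\nu$-NFA $A$ and any $d$, one can compute an expression of
depth at most~$d$ that defines $\{u\in L(A)\mid\dep(u)\le d\}$.
\end{theorem}

\noindent
The condition on $\FN(L)$ holds automatically for RNNA. It cannot be omitted in
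general, since $\Names^*$ has depth~$0$ and is accepted with a single state.

The proof considers all scopings of height at most~$d$ at once, by writing them
as words. Let $F$ and $B$ be disjoint finite sets of names. We write $W(F,B)$
for the set of well-nested words over
$F\cup B\cup\{\langle_a,\rangle_a\mid a\in B\}$ in which, for each $a\in B$,
\begin{itemize}
\item every letter $a$ lies inside an $a$-bracket, and
\item no $a$-bracket lies inside another $a$-bracket.
\end{itemize}
At most $|B|$ brackets are open at a time, so $W(F,B)$ is a regular set of
words. A well-nested word~$t$ has a \emph{value} $\val(t)$, the pattern obtained
by reading $\langle_a s\rangle_a$ as $\nu a.s$. Conversely, an expression~$e$ has
a \emph{literal language} $\lit(e)$, obtained by reading $\nu a.f$ as
$\langle_a f\rangle_a$. Clearly $L(e)=\val[\lit(e)]$.

\begin{lemma}\label{lem:brackets}
Let $F$ and $B$ be as above.
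\begin{enumerate}
\item The values of the words in $W(F,B)$ are exactly the patterns $u$ with
  $\FN(u)\subseteq F$ and $\dep(u)\le|B|$.
\item If $L$ is a regular language, then $\{t\in W(F,B)\mid\val(t)\in L\}$ is
  effectively regular.
\item For every regular $K\subseteq W(F,B)$, one can compute an expression $e_K$
  of depth at most $|B|$ such that $\lit(e_K)=K$, and such that $e_K$ either
  is~$0$ or does not contain~$0$.
\end{enumerate}
\end{lemma}

\noindent
We call a language \emph{definable} if it has the form $L(e)$. By the theorem,
every regular subset of a definable language is definable. With
Lemma~\ref{lem:saturation}, we obtain:

\begin{corollary}
If $L$ is definable and $L'$ is regular, then $L\cap L'$ and $L\setminus L'$ are
definable.
\end{corollary}

\section{Deciding Definability}

We next show that bounded depth can be read off the transition graph. The only
obstruction is a long sequence of variables, each of which starts before the
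previous one has finished.

\begin{defn}
A \emph{chain} of length $m$ in a pattern $u$ is a sequence of variables
$y_1,\dots,y_m$, with first occurrences at positions $l_1,\dots,l_m$ and further
chosen occurrences $r_t\ge l_t$, such that
\[
  l_t<l_{t+1}<r_t<r_{t+1}\quad(t<m)
  \qquad\text{and}\qquad r_t<l_{t+2}\quad(t<m-1).
\]
We write $\chn(u)$ for the maximal length of a chain in~$u$, and $\wid(u)$ for
the maximal number of spans containing a common position.
\end{defn}

\begin{lemma}\label{lem:chains}
For every pattern $u$ and $c=\lceil\log_2(\chn(u)+1)\rceil$, we have
$c\le\dep(u)\le\wid(u)^2\cdot c$.
\end{lemma}

\noindent
Width is bounded by the degree of the automaton, so it remains to detect long
chains. A state is \emph{useful} if it lies on some accepting run.

\begin{defn}
The \emph{chain graph} of a bar NFA $A$ has as vertices the pairs $(q,a)$ where
$q$ is a useful state and $\br a$ is in the alphabet of~$A$. It has an edge
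$(q,a)\to(q',b)$ if $a\ne b$ and some path from $q$ to $q'$ has a label of the
form
\[
  v\;\br b\;v'\;a,
\]
where $v$ does not contain $\br a$, and $v'$ contains neither $\br a$ nor
$\br b$.
\end{defn}

\begin{theorem}[Definability]\label{thm:decide}
Let $A$ be a bar NFA with $n$ states and degree~$k$.
\begin{enumerate}
\item $L(A)$ is definable iff the chain graph of $A$ is acyclic. In that case it
  is defined by an expression of depth at most $k^2\lceil\log_2(nk+1)\rceil$.
\item Deciding whether $L(A)$ is definable is \NL-complete.
\item If $L(A)$ is definable, then a defining expression of least depth can be
  computed.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:unbounded}
Consider the bar NFA for $\br a\,(\br b\,a\,\br a\,b)^*$, a form of the known
counterexample to the unrestricted Kleene theorem~\cite{KMPS15,SKMW17}. Let $p$
be the state at the start of the loop and $q$ the state halfway through it. The
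chain graph has the cycle $(p,a)\to(q,b)\to(p,a)$, so the language is not
definable. Replacing the star with an $n$-th power gives a definable language of
depth $\Theta(\log n)$. The logarithmic dependence on the number of states is
therefore necessary, already for degree~$2$.
\end{example}

\section{Axiomatizing Local Freshness}

For a closed pattern~$u$, let $D(u)\subseteq\Names^*$ consist of the words
obtained by substituting names for the variables so that variables with
intersecting spans receive distinct names. For a closed expression~$e$, put
$D(e)=\bigcup_{u\in L(e)}D(u)$. This is the \emph{local freshness semantics}
of~\cite{SKMW17}: the admissible substitutions, with a bar on each first
occurrence of a variable, are exactly the bar strings denoting~$u$. For
instance, $D((\nu a.a)^*)=\Names^*$.

\begin{defn}
The system $\NKAloc$ extends $\NKA$ with the axioms
\begin{equation}\label{eq:merge}
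  \nu a.(ef)\le(\nu a.e)(\nu a.f)
  \qquad\text{and}\qquad
  \nu a.(e^*)\le(\nu a.e)^*.
\end{equation}
For patterns $u,v$, we write $u\preceq v$ if $u$ is the image of $v$ under a map
$\varphi$ on variables that identifies only variables with disjoint spans. We
write $L\sqsubseteq L'$ if for every $u\in L$ there is $v\in L'$ with
$u\preceq v$.
\end{defn}

\noindent
The axioms say that consecutive allocations may return the same name.

\begin{theorem}[Soundness and completeness]\label{thm:local}
For all expressions $e,f$, we have $\NKAloc\vdash e\le f$ iff
$L(e)\sqsubseteq L(f)$. If $e$ and $f$ are closed, then these conditions are
equivalent to $D(e)\subseteq D(f)$.
\end{theorem}

\noindent
The axioms~\eqref{eq:merge} merge binders with disjoint \emph{scopes}, whereas
$\preceq$ merges variables with disjoint \emph{spans}. The following lemma
closes this gap at a quadratic cost in height.

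\begin{lemma}[Separation]\label{lem:separation}
Suppose that $X$ has a scoping in $J$ of height at most~$h$, and that the
variables in $Z\subseteq X$ have pairwise disjoint spans. Then $X$ has a scoping
in $J$ of height at most $h^2$ in which the variables in $Z$ have pairwise
disjoint scopes.
\end{lemma}

\noindent
The completeness proof runs in one round for each nesting level of~$e$. Each
round uses Lemma~\ref{lem:brackets} to rewrite the right-hand side with all
suitably separated scopings, and then applies~\eqref{eq:merge}.

\begin{remark}\label{rem:unsound}
With prefixing as the only form of composition, local freshness is axiomatized
by letting a bound prefix subsume the corresponding free prefix~\cite{SSC26}.
The analogous axiom $e\le\nu a.e$ is unsound for NKA, even on closed
consequences. It yields $b\le\nu a.a$ and hence
$\nu b.bbb\le\nu b.(b(\nu a.a)b)$, but in the data words on the right the middle
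letter differs from the other two. We use~$D$ only for closed expressions; in
the preorder~$\sqsubseteq$, free names are constants that are never reallocated.
\end{remark}

\section{Complexity of the Equational Theory}

A \emph{parameterized regular expression} over a finite alphabet $\Sigma$ is a
regular expression~$r$ over $\Sigma\cup\{p_1,\dots,p_m\}$. For
$\tau\in\Sigma^m$, we write $r[\tau]$ for the result of replacing each
parameter~$p_i$ by~$\tau_i$.

\begin{theorem}[\cite{BLR13}]\label{thm:blr}
It is \ExpSpace-complete to decide, given $r$, whether every word in $\Sigma^*$
matches $r[\tau]$ for some $\tau\in\Sigma^m$.
\end{theorem}

\noindent
An NKA expression can store such a valuation in the order in which it first uses
its bound names. This gives the lower bound in the following result, whose upper
bound for $\NKA$ is due to~\cite{KMPS15}.

\begin{theorem}\label{thm:complexity}
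Provability of equations is \ExpSpace-complete for both $\NKA$ and $\NKAloc$.
Hardness holds already for closed expressions with all binders at the front. For
expressions of any fixed depth, both problems are \PSpace-complete.
\end{theorem}

\section{Conclusions and Future Work}

We have shown that NKA defines exactly the regular languages of bounded depth,
that this property is decidable, and that the equational theory is
\ExpSpace-complete. The ability to rewrite an expression along any regular set of
scopings has also given a complete axiomatization of local freshness.

We have not optimized the size of the expressions produced by the Kleene
theorem, and we leave open the exact complexity of computing the least depth. A
further direction is the extension of NKA by Brunet and Pous~\cite{BP16}, in
which a single letter may carry several names.

\appendix
\section{Deferred Details and Proofs}

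\subsection*{Proof of Lemma~\ref{lem:finite}}

\emph{`Only if':} Let $A$ be a $\nu$-NFA whose alphabet mentions the finite set
$P$ of names. Then $\FN(L(A))\subseteq P$. Take as new states the pairs
$(q,\iota)$ with $\iota\colon P\to\Names$ injective. For each transition
$q\xrightarrow{\gamma}q'$ of~$A$, take the transitions
$(q,\iota)\xrightarrow{\iota(\gamma)}(q',\iota)$. A pair is final if $q$ is
final, and initial if $q$ is initial and $\iota$ is the inclusion. This
orbit-finite automaton accepts the same strings as~$A$.

\emph{`If':} Let $A$ be orbit-finite with $\FN(L(A))$ finite. We claim that for
every accepting run $q_0\xrightarrow{w}q\xrightarrow{w'}q_f$,
\begin{equation}\label{eq:support}
  \FN([w'])\subseteq\mathsf{supp}(q).
\end{equation}
Suppose that $a\in\FN([w'])\setminus\mathsf{supp}(q)$. For every name $b$ that
occurs neither in $\mathsf{supp}(q)$ nor in $ww'$, the transposition $(a\ b)$
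fixes~$q$. Hence $w\,((a\ b)\cdot w')$ is accepted, and $b$ is free in its
pattern. This contradicts the finiteness of $\FN(L(A))$.

Let $k$ bound the sizes of the least supports of states. Choose a finite set $P$
of at least $2k+1$ names that supports all initial states. Restricting $A$ to
the states supported by $P$ and the letters over $P$ gives a $\nu$-NFA $A_P$ with
$L(A_P)\subseteq L(A)$.

For the reverse inclusion, take an accepting run of~$A$, and let
$q\xrightarrow{\gamma}q'$ be its first transition outside~$A_P$. Choose a
permutation $\pi$ that fixes $\mathsf{supp}(q)$ pointwise and maps both
$\mathsf{supp}(q')$ and the name in $\gamma$ into~$P$. Apply $\pi$ to the run
from $q$ onwards. The result is an accepting run, and by~\eqref{eq:support} its
label denotes the same pattern. Its initial segment within $A_P$ is longer, so
finitely many repetitions give a run of~$A_P$. \qed

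\subsection*{Proof of Lemma~\ref{lem:saturation}}

After a prefix of a string, the \emph{status} of a name $a$ is \emph{free} if no
letter $\nu a$ has occurred, \emph{new} if no letter $a$ has followed the last
$\nu a$, and \emph{used} otherwise. Accordingly, reading $a$ next contributes a
free name, the first occurrence of a variable, or a later occurrence of the
\emph{current variable} of~$a$.

We build an NFA with silent moves that reads $w$ and guesses a string $v$
accepted by~$A$. It stores a state of~$A$, the statuses of the names in $v$ and
in~$w$, and a partial bijection $R$ between used names of $v$ and used names
of~$w$. Initially all names are free and $R$ is empty. The moves are as follows.
\begin{enumerate}
\item[(a)] Silently follow a transition of $A$ labelled $\nu a$. Mark $a$ as new
  in~$v$, and delete any pair $(a,\_)$ from~$R$.
\item[(b)] Read $\nu b$. Mark $b$ as new in~$w$, and delete any pair $(\_,b)$
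  from~$R$.
\item[(c)] Read $b$ and follow a transition of $A$ labelled~$a$. This is allowed
  in three cases: (i) both names are free and $a=b$; (ii) both are new, in which
  case they become used and $(a,b)$ is added to~$R$; (iii) $(a,b)\in R$.
\end{enumerate}
A state is final if its $A$-component is final.

The moves preserve the following invariant. The prefixes of $v$ and $w$ denote
the same pattern, and $R$ consists exactly of the pairs of used names whose
current variables have the same first position. Given the invariant, move~(c) is
allowed iff the extended prefixes again denote the same pattern. Hence $w$ is
accepted iff $[w]=[v]$ for some $v$ accepted by~$A$. Only names with an
allocating letter ever change status, so there are at most $n\cdot3^k(k+1)^k$
states. \qed

\subsection*{Proof of Lemma~\ref{lem:brackets}}

\emph{(1)} The brackets of $t\in W(F,B)$ give a scoping of the variables of
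$\val(t)$ of height at most~$|B|$. Conversely, let $B=\{b_1,\dots,b_d\}$ and take
a scoping of $u$ of height at most~$d$. Put a pair of brackets around each scope,
nesting equal scopes in any order. The \emph{level} of a bracket is the number of
brackets enclosing it, including itself. Give each bracket of level~$i$, and the
occurrences of its variable, the name~$b_i$. The resulting word is in $W(F,B)$
and has value~$u$.

\emph{(2)} Let $\flt$ be the homomorphism that fixes names, sends $\langle_a$ to
$\nu a$, and erases~$\rangle_a$. In a word $t\in W(F,B)$, every letter $a\in B$
is bound by the last $\langle_a$ before it. Therefore
\begin{equation}\label{eq:flat}
  \val(t)=[\flt(t)]\qquad\text{for all }t\in W(F,B).
\end{equation}
The set in question is thus the intersection of $W(F,B)$ with the preimage under
$\flt$ of a set that is regular by Lemma~\ref{lem:saturation}.

\emph{(3)} Take an NFA for~$K$. By induction on $C\subseteq B$, we construct
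expressions $E_C(p,q)$ of depth at most~$|C|$. The literal language of
$E_C(p,q)$ will consist of the well-nested labels of paths from $p$ to $q$ whose
brackets have names in~$C$, with no bracket inside another of the same name. Put
\[
  T_C(p,q)=\sum_{\substack{a\in F\cup B\\ p\xrightarrow{a}q}}a
  \;+\sum_{\substack{a\in C\\ p\xrightarrow{\langle_a}p',\ q'\xrightarrow{\rangle_a}q}}
  \nu a.E_{C\setminus\{a\}}(p',q').
\]
Let $E_C$ be the star of the matrix $T_C$, computed by the usual state
elimination, which does not increase the depth. A well-nested word is a
concatenation of names and bracketed well-nested words, so $E_C$ has the stated
property. The sum of the $E_B(p,q)$ over initial $p$ and final $q$ has literal
language~$K$.

Finally, rewrite $0+g$ and $g+0$ to~$g$, rewrite $0g$, $g0$ and $\nu a.0$
to~$0$, and rewrite $0^*$ to~$1$, as long as possible. This preserves the literal
language and yields~$e_K$. \qed

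\subsection*{Proof of Theorem~\ref{thm:kleene}}

Conditions (2) and (3) are equivalent by Lemma~\ref{lem:finite}.

Assume (1). Then $\dep(L)\le d$. Let $F$ be the set of free names of~$e$, choose
$B=\{b_1,\dots,b_d\}$ disjoint from~$F$, and rename the binders at nesting level
$i$ in $e$ to~$b_i$. Now $\lit(e)\subseteq W(F,B)$. By~\eqref{eq:flat}, any NFA
for $\flt[\lit(e)]$ is a $\nu$-NFA for~$L$, which proves~(2). This automaton can
be chosen of size polynomial in $e$ and of degree at most~$d$.

For the final claim, let $A$ be a $\nu$-NFA, let $F$ be the set of names in its
alphabet, and let $B$ consist of $d$ further names. Put
$K=\{t\in W(F,B)\mid\val(t)\in L(A)\}$. By Lemma~\ref{lem:brackets}, the
expression $e_K$ is computable, has depth at most~$d$, and satisfies
\[
  L(e_K)=\val[K]=\{u\in L(A)\mid\dep(u)\le d\}.
\]
In particular, (2) implies~(1). \qed

\subsection*{Proof of Lemma~\ref{lem:chains}}

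\emph{Lower bound.} Consider a sequence of $m$ distinct variables in which
consecutive spans intersect. We show by induction on $h$ that if these variables
have a scoping of height at most~$h$, then $m\le2^h-1$. This is clear for $m=0$.
Otherwise, distinct maximal scopes are disjoint, so by connectedness some
variable has a scope containing all the others. Deleting this variable leaves
two such sequences, each with a scoping of height at most $h-1$. Hence
$m\le2(2^{h-1}-1)+1=2^h-1$. Applying this to a longest chain gives
$c\le\dep(u)$.

\emph{Upper bound.} The width of a set $X$ of variables of~$u$ is the maximal
number of spans from $X$ containing a common position. We show by induction on
$j$ that a set $X$ of width at most~$j$ has a scoping of height at most $j^2c$ in
any interval containing its spans. For $j=0$ the set is empty, so let $j\ge1$.
The connected components of $X$ under intersection of spans occupy disjoint
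intervals. We may therefore assume that $X$ is connected, and construct a scoping
in the union $[l,r]$ of its spans.

Let $y_1\in X$ be the variable at position~$l$. Given $y_t$ with span
$[l_t,r_t]$ and $r_t<r$, let $y_{t+1}\in X$ be the variable that ends last among
those whose span contains~$r_t$. By connectedness, $r_{t+1}>r_t$. Since position
$r_t$ carries $y_t$, we have $l_{t+1}<r_t$. The choice of $y_{t+1}$ forces
$r_t<l_{t+2}$, and clearly $l_1<l_2$. The chosen variables thus form a chain~$Y$,
so $|Y|\le2^c-1$. Their spans cover $[l,r]$, so $X\setminus Y$ has width at most
$j-1$.

We now show by induction on $i$ that every $X'\subseteq X$ with
$|X'\cap Y|\le2^i-1$ has a scoping of height at most $ij+(j-1)^2c$ in any
interval $J$ containing its spans. If $X'\cap Y$ is empty, this is the outer
induction hypothesis. Otherwise, let $p$ be a median of the first positions of
the variables in $X'\cap Y$. At most $j$ variables of $X'$ have a span
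containing~$p$, and we give them scope~$J$. Every other variable of $X'$ lies
strictly to the left or strictly to the right of~$p$, and each side contains at
most $2^{i-1}-1$ members of~$Y$. We apply the inner induction hypothesis to both
sides, within the two parts of $J\setminus\{p\}$.

Taking $X'=X$ and $i=c$ gives height at most $(j+(j-1)^2)c\le j^2c$. \qed

\subsection*{Proof of Theorem~\ref{thm:decide}}

\emph{(1)} Suppose that the chain graph is acyclic, and fix an accepting run with
label~$w$. Two variables of $[w]$ that are written with the same name in $w$ have
disjoint spans. Hence $\wid([w])\le k$.

Let $y_1,\dots,y_m$ be a chain in $[w]$, and let $a_t$ be the name used
for~$y_t$. Put $r_0=l_1$, and let $q_t$ be the state reached after position
$r_{t-1}$. For $t<m$, consider the part of the run from $q_t$ to $q_{t+1}$. It
contains the letter $\br{a_{t+1}}$ at position $l_{t+1}$ and ends with the letter
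$a_t$ at position~$r_t$. It contains no letter $\br{a_t}$, because it lies after
$l_t$ and $y_t$ still occurs at~$r_t$. In particular, $a_t\ne a_{t+1}$. It
contains no letter $\br{a_{t+1}}$ after $l_{t+1}$, because $y_{t+1}$ still occurs
at $r_{t+1}>r_t$. So $(q_t,a_t)\to(q_{t+1},a_{t+1})$ is an edge.

Acyclicity now gives $m\le nk$. By Lemma~\ref{lem:chains}, we have
$\dep(L(A))\le k^2\lceil\log_2(nk+1)\rceil$, and Theorem~\ref{thm:kleene}
provides the expression.

Conversely, suppose that the chain graph has a cycle. For every $m$, it then has
a walk $(q_0,a_0)\to\dots\to(q_{m+1},a_{m+1})$. Concatenate paths witnessing the
edges, and extend the result to an accepting run, using that $q_0$ and $q_{m+1}$
are useful. Let $y_t$ be the variable introduced by the distinguished letter
$\br{a_t}$ of the $t$-th path, at position~$l_t$. Let $r_t$ be the last position
of the $(t+1)$-st path. This position carries~$a_t$, and by the definition of
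edges no letter $\br{a_t}$ lies between $l_t$ and~$r_t$. Hence $y_t$ occurs
at~$r_t$, and $y_1,\dots,y_m$ is a chain. By Lemma~\ref{lem:chains}, $L(A)$ has
infinite depth and is not definable.

\emph{(2)} Usefulness of states and existence of edges are reachability
conditions, so a cycle can be guessed and verified in logarithmic space.
Acyclicity is then in \NL, since \NL{} is closed under complement. For hardness,
take a directed graph with a source and a target. Label all edges with a fixed
name, make the source initial, and attach the automaton of
Example~\ref{ex:unbounded} at the target. The resulting language is empty if the
target is unreachable, and has infinite depth otherwise.

\emph{(3)} For $d=0,1,\dots$, compute the expression $e_d$ for
$\{u\in L(A)\mid\dep(u)\le d\}$ given by Theorem~\ref{thm:kleene}. Applying
Lemma~\ref{lem:saturation} to a $\nu$-NFA for $L(e_d)$ reduces the test
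$L(A)\subseteq L(e_d)$ to an inclusion between ordinary NFAs. The first $d$ that
passes the test is $\dep(L(A))$, and no defining expression has smaller depth.
\qed

\subsection*{Proof of Lemma~\ref{lem:separation}}

We use induction on~$h$, the case $X=\emptyset$ being trivial. Distinct maximal
scopes are disjoint and can be treated separately. So we may assume that some
$y\in X$ has scope~$J$. The scoping of $X\setminus\{y\}$ then has height at most
$h-1$.

If $y\notin Z$, keep its scope and apply the induction hypothesis to
$X\setminus\{y\}$. The resulting height is at most $1+(h-1)^2\le h^2$.

If $y\in Z$, let $[l,r]$ be its span. Let $C$ consist of the variables in
$X\setminus\{y\}$ whose span contains $l$ or~$r$. Then $|C|\le2(h-1)$ and
$C\cap Z=\emptyset$. Give scope $J$ to the variables in~$C$, and scope $[l,r]$
to~$y$. The span of every remaining variable lies in one of three intervals: the
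part of $J$ before~$l$, the interval $[l,r]$, or the part of $J$ after~$r$. The
middle group contains no member of~$Z$. Restrict the old scoping to each group
and its interval, and apply the induction hypothesis. The scopes of the members
of $Z$ are now pairwise disjoint, and the height is at most
$2(h-1)+1+(h-1)^2=h^2$. \qed

\subsection*{Proof of Theorem~\ref{thm:local}}

\emph{Data languages.} Suppose that $\varphi$ witnesses $u\preceq v$. If two
distinct variables of $v$ have intersecting spans, then their images under
$\varphi$ are distinct and have intersecting spans. It follows that $\preceq$ is
a preorder, and that $u\preceq v$ implies $D(u)\subseteq D(v)$ for closed
patterns.

Conversely, let $e,f$ be closed with $D(e)\subseteq D(f)$, and let $u\in L(e)$.
Substitute pairwise distinct names for the variables of~$u$. The resulting word
lies in $D(v)$ for some $v\in L(f)$, which says that $u\preceq v$. This proves
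the second claim of the theorem.

\medskip\noindent\emph{Soundness.} If $u\preceq v$ and $u'\preceq v'$, then
$uu'\preceq vv'$ and $\nu a.u\preceq\nu a.v$. Hence $\sqsubseteq$ is compatible
with products, binders and arbitrary unions, and so with the star. Interpret
$e=f$ as $L(e)\sqsubseteq L(f)\sqsubseteq L(e)$. This is a congruence, under
which $e\le f$ means $L(e)\sqsubseteq L(f)$.

The equational axioms of $\NKA$ hold as equalities of languages. The induction
rules of Kleene algebra hold because $LL'\sqsubseteq L'$ implies
$L^nL'\sqsubseteq L'$ for all~$n$, and symmetrically. The
axioms~\eqref{eq:merge} hold because
$\nu a.(u_1\cdots u_n)\preceq(\nu a.u_1)\cdots(\nu a.u_n)$.

\medskip\noindent\emph{Completeness.} We use three lemmas. The first extends the
axioms~\eqref{eq:merge} to arbitrary contexts.

\begin{lemma}\label{lem:hoist}
Let $g$ be an expression in which the name $z$ is not free and no binder $\nu z$
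lies below another. Let $g^\circ$ arise from $g$ by deleting all binders $\nu z$.
Then $\NKAloc\vdash\nu z.g^\circ\le g$.
\end{lemma}

\begin{proof}
We use induction on~$g$. If $g$ is $0$, $1$ or a name, then $z$ does not occur in
it, and $\nu z.g=g$. If $g=\nu z.g_1$, then $\nu z.g^\circ$ is $g$ itself. In all
other cases the induction hypothesis applies to the immediate subexpressions, and
we derive
\begin{align*}
  \nu z.(g_1^\circ+g_2^\circ)&=\nu z.g_1^\circ+\nu z.g_2^\circ\le g_1+g_2,\\
  \nu z.(g_1^\circ g_2^\circ)&\le(\nu z.g_1^\circ)(\nu z.g_2^\circ)\le g_1g_2,\\
  \nu z.((g_1^\circ)^*)&\le(\nu z.g_1^\circ)^*\le g_1^*,\\
  \nu z.\nu b.g_1^\circ&=\nu b.\nu z.g_1^\circ\le\nu b.g_1\qquad(b\ne z).\qedhere
\end{align*}
\end{proof}

Fix expressions $e$ and $f$, of depths $d$ and $h$ respectively, and a finite set
$F$ containing their free names. Choose a set
$B=\{o,z,b_1,\dots,b_{d+h^2}\}$ of further names. Let $W'$ be the regular set of
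those words in $W(F,B)$ that contain no letter~$o$, and in which every
$z$-bracket lies inside an $o$-bracket. The $o$-brackets bind nothing and serve
as markers.

For $t\in W'$, let $t^\dagger$ arise by deleting the $z$-brackets and then
turning the $o$-brackets into $z$-brackets. On values, this merges all variables
named $z$ within each marker. We write $v\leadsto u$ if $v=\val(t)$ and
$u=\val(t^\dagger)$ for some $t\in W'$.

\begin{lemma}\label{lem:round}
For every expression $g$ there is an expression $g'$ such that
$\NKAloc\vdash g'\le g$ and
$L(g')=\{u\mid v\leadsto u\text{ for some }v\in L(g)\}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:kleene} and Lemma~\ref{lem:brackets}, the set
$K=\{t\in W'\mid\val(t)\in L(g)\}$ is regular. If it is empty, take $g'=0$.
Otherwise, consider~$e_K$. We have $L(e_K)\subseteq L(g)$, so
$\NKA\vdash e_K\le g$ by Theorem~\ref{thm:kms}.

Since $e_K$ does not contain~$0$, all its subexpressions have nonempty literal
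languages. Hence each occurrence of a name or binder in $e_K$ appears in some
word of~$K$, enclosed by exactly the brackets corresponding to the binders above
it. The conditions defining $W'$ therefore hold syntactically in~$e_K$:
\begin{itemize}
\item the name $o$ occurs only in binders;
\item every occurrence of the name $z$ lies below a binder $\nu z$, and every
  binder $\nu z$ lies below a binder $\nu o$;
\item no binder lies below another binder of the same name.
\end{itemize}
It follows that in each subexpression $\nu o.g_1$, neither $o$ nor $z$ is free
in~$g_1$. Lemma~\ref{lem:hoist} gives $\nu z.g_1^\circ\le g_1=\nu o.g_1$.

Let $g'$ arise from $e_K$ by replacing each such subexpression with
$\nu z.g_1^\circ$. By monotonicity, $\NKAloc\vdash g'\le e_K$. Moreover,
$\lit(g')=\{t^\dagger\mid t\in K\}$, so $L(g')$ is as claimed.
\end{proof}

\begin{lemma}\label{lem:rounds}
If $u\in L(e)$, $v\in L(f)$ and $u\preceq v$, then there are patterns
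$v=u_0\leadsto u_1\leadsto\dots\leadsto u_d=u$.
\end{lemma}

\begin{proof}
Take the variables of $u$ and $v$ to be disjoint, and let $\varphi$ witness
$u\preceq v$. Choose a scoping $S$ of $u$ of height at most~$d$, and turn it into
brackets as in the proof of Lemma~\ref{lem:brackets}(1). This assigns a level in
$\{1,\dots,d\}$ to every variable of~$u$. Let $u_j$ arise from $v$ by replacing
$y$ with $\varphi(y)$ whenever $\varphi(y)$ has level at most~$j$. Then $u_0=v$
and $u_d=u$.

Fix $j\in\{1,\dots,d\}$. The variables of $u_{j-1}$ are the variables of $u$ of
level below~$j$, and the variables $y$ of $v$ for which $\varphi(y)$ has level at
least~$j$. The span of any such $y$ is contained in $S(\varphi(y))$, and hence in
$S(x)$ for exactly one variable $x$ of level~$j$. Let $X_x$ be the set of the
variables $y$ that belong to $x$ in this way. Its subset $Z_x=\varphi^{-1}(x)$
has pairwise disjoint spans.

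Since $\dep(v)\le h$, restriction gives a scoping of $X_x$ in $S(x)$ of height at
most~$h$. By Lemma~\ref{lem:separation}, there is one of height at most $h^2$ in
which the members of $Z_x$ have pairwise disjoint scopes. We now put brackets on
$u_{j-1}$ as follows.
\begin{itemize}
\item Each variable of $u$ of level $i<j$ keeps its bracket, named~$b_i$.
\item For each variable $x$ of $u$ of level~$j$, its bracket is named~$o$.
\item Inside this $o$-bracket, we insert brackets for the new scoping of~$X_x$.
  Those for $Z_x$ are named~$z$. Each other one is named $b_{d+i}$, where
  $i\le h^2$ is its level among the inserted brackets.
\end{itemize}
Write each variable of $u_{j-1}$ with the name of its bracket. The resulting word
$t$ lies in $W'$ and has value $u_{j-1}$. Passing to $t^\dagger$ merges each set
$Z_x$ into one variable and changes nothing else. Hence $\val(t^\dagger)=u_j$.
\end{proof}

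To conclude, suppose that $L(e)\sqsubseteq L(f)$. Put $f_0=f$, and obtain $f_j$
from $f_{j-1}$ by Lemma~\ref{lem:round}. Then
$\NKAloc\vdash f_d\le\dots\le f_0=f$. By Lemma~\ref{lem:rounds}, we have
$L(e)\subseteq L(f_d)$, so $\NKA\vdash e\le f_d$ by Theorem~\ref{thm:kms}. Thus
$\NKAloc\vdash e\le f$. \qed

\subsection*{Proof of Theorem~\ref{thm:complexity}}

By Theorems~\ref{thm:kms} and~\ref{thm:local}, it suffices to consider the
problems $L(e)\subseteq L(f)$ and $L(e)\sqsubseteq L(f)$.

\medskip\noindent\emph{Lower bound.} Let $r$ be an instance of the problem in
Theorem~\ref{thm:blr}, with $\Sigma=\{0,\dots,s-1\}$ and parameters
$p_1,\dots,p_m$. Take distinct names $c_{i,\sigma}$ for $0\le i\le m$ and
$\sigma\in\Sigma$, reading the second index modulo~$s$. Put
\[
  R_i^{\rho}=c_{i,0-\rho}\,c_{i,1-\rho}\cdots c_{i,s-1-\rho},\qquad
  \gamma(\sigma)=c_{0,\sigma}\,c_{1,\sigma}\cdots c_{m,\sigma},\qquad
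  U_i=\sum_{\sigma\in\Sigma}c_{i,\sigma}
\]
for $\rho,\sigma\in\Sigma$, and extend $\gamma$ to a homomorphism on~$\Sigma^*$.
Let $\hat r$ arise from $r$ by the substitution
\[
  \sigma\mapsto c_{0,\sigma}\,U_1\cdots U_m,\qquad
  p_i\mapsto U_0\cdots U_{i-1}\,c_{i,0}\,U_{i+1}\cdots U_m.
\]
Define the binder-free expressions
\[
  e_0=R_0^0R_1^0\cdots R_m^0\Bigl(\sum_\sigma\gamma(\sigma)\Bigr)^*,\qquad
  f_0=R_0^0\Bigl(\sum_\rho R_1^\rho\Bigr)\cdots
      \Bigl(\sum_\rho R_m^\rho\Bigr)\,\hat r.
\]
Let $e=\nu\vec c.\,e_0$ and $f=\nu\vec c.\,f_0$, where $\nu\vec c$ binds all the
names $c_{i,\sigma}$. These expressions are closed and have polynomial size.

The patterns in $L(e)$ are $u_w=\nu\vec c.\,R_0^0\cdots R_m^0\gamma(w)$ for
$w\in\Sigma^*$. We have $u_w\in L(f)$ iff some permutation of the names
$c_{i,\sigma}$ maps $R_0^0\cdots R_m^0\gamma(w)$ to a word matching~$f_0$. The
first $(m+1)s$ letters list every name once. Hence the permutations that succeed
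on this prefix are exactly the maps
\[
  \pi_\tau\colon c_{i,\sigma}\mapsto c_{i,\sigma-\tau_i}
  \qquad(\tau\in\Sigma^m,\ \tau_0=0).
\]
The word $\pi_\tau\cdot\gamma(\sigma)$ matches the block substituted for a letter
$\sigma'$ iff $\sigma=\sigma'$. It matches the block substituted for $p_i$ iff
$\sigma=\tau_i$. All blocks have length $m+1$, so $\pi_\tau\cdot\gamma(w)$
matches $\hat r$ iff $w$ matches $r[\tau]$. Therefore $L(e)\subseteq L(f)$ iff
$r$ is a positive instance.

Every pattern in $L(e)\cup L(f)$ has exactly $(m+1)s$ variables. A map witnessing
$\preceq$ between two of them is surjective, and hence bijective. So
$L(e)\sqsubseteq L(f)$ iff $L(e)\subseteq L(f)$, and the reduction works for both
systems. Finally, $e\le f$ is provably equivalent to the equation
$\nu\vec c.(e_0+f_0)=\nu\vec c.f_0$, in which all binders are at the front.

\medskip\noindent\emph{Upper bounds.} Let $d$ bound the depths of $e$ and~$f$.
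The proof of Theorem~\ref{thm:kleene} gives $\nu$-NFAs $A_e$ and $A_f$ of
polynomial size and degree at most~$d$. Saturate $A_f$ over the alphabet
of~$A_e$. Then $L(e)\subseteq L(f)$ becomes an inclusion between ordinary NFAs
whose size is polynomial in the input, times $2^{O(d\log d)}$. These NFAs can be
constructed, and the inclusion decided, in space polynomial in that size.

For $\sqsubseteq$, we change case (c)(ii) in the proof of
Lemma~\ref{lem:saturation}. The move is now allowed whenever $a$ is new and $b$
is not free. It deletes any pair $(\_,b)$ from~$R$, marks both names as used, and
adds $(a,b)$. We claim that the modified moves can process $v$ and $w$ together
iff $[w]\preceq[v]$.

Given a run, let $\varphi(y)$ be the variable of $[w]$ at the first position of
the variable $y$ of~$[v]$. Each later occurrence of $y$ needs the pair $(a,b)$
that was added at this position. Its survival means that in the meantime no
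letter $\nu b$ was read, and no other variable was mapped to $\varphi(y)$. So
$\varphi$ maps $[v]$ to $[w]$ and identifies only variables with disjoint spans.
Conversely, given such a map, the pair added at the first occurrence of $y$
survives throughout the span of~$y$, so every move is allowed. The same space
bound follows.

For fixed~$d$, these bounds are polynomial. \PSpace-hardness is inherited from
ordinary regular expressions, which have depth~$0$. \qed

\end{document}
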